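\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\w}{\widetilde}
\newcommand{\e}{\epsilon}
\newcommand{\hs}{\heartsuit}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spr}{Spr}
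\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}

\title[Mirror symmetry for the multiplicative Hitchin fibration]{Endoscopy and mirror symmetry for the\\ multiplicative Hitchin fibration of $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an endoscopic decomposition for the intersection cohomology of the moduli spaces of $SL_n$ multiplicative Higgs bundles on an elliptic curve, for arbitrary singularities of the Higgs field and every generic stability condition. For nonsingular moduli spaces it gives topological mirror symmetry between $SL_n$ and $PGL_n$. The decomposition holds in every genus when there are enough simple singularities. The main tool is a support theorem over the whole base. We also obtain a closed formula for Euler characteristics.
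\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $C$ be a nonsingular connected complex projective curve of genus $g\ge1$. A multiplicative Higgs bundle on $C$ is a vector bundle $E$ with a meromorphic automorphism $\phi$. After clearing poles, $\phi$ becomes an injective map $E\to E\otimes L$, where $L$ is a line bundle. Its cokernel at a point $x$ has the form $\bigoplus_j\cO_x/\mathfrak m_x^{\rho_j}$, and the partition $\rho$ is the \emph{type} of $\phi$ at $x$.

Fix a rank $n\ge2$ and the following data:
\begin{itemize}
\item a line bundle $L$ of degree $\ell\ge2$, and a line bundle $\e$ of degree $d$;
\item distinct points $x_1,\dots,x_k\in C$, with $k\ge1$, and \emph{heights} $t_i\in[0,1)$;
\item partitions $\lambda_i$ of integers $N_i\ge1$ into at most $n$ parts; we set $r=\sum N_i$;
\item a section $s$ of $L^n$ with divisor $\sum N_ix_i+R$, where $R$ avoids the $x_i$.
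\end{itemize}
The bound $\ell\ge2$ is harmless, since one may replace $L$ by $L(x)$ and add a point $x$ of type $(1^n)$. For a $\phi$-invariant subbundle $F\subseteq E$ put
\[
\deg_tF=\deg F+\sum_it_i\ord_{x_i}\det(\phi|_F).
\]
The slope $\deg_t/\rk$ defines stability. We always assume that $(d,t)$ is \emph{generic}:
\begin{equation}\label{generic}
\frac qn\Big(d+\sum t_iN_i\Big)-\sum t_ie_i\notin\Z\qquad\text{for all integers }0<q<n,\ 0\le e_i\le N_i .
\end{equation}
Such $t$ exist exactly when $\gcd(n,d,N_1,\dots,N_k)=1$. If $\gcd(n,d)=1$, then $t=0$ is generic.

Let $M(\lambda)=M^{\e,t}(\lambda)$ be the moduli space of stable pairs of rank $n$ with $\det E\cong\e$, with $\det\phi=s$, and with type at $x_i$ at most $\lambda_i$ in the dominance order. A uniformizer at $x_i$ acts on the cokernel of $\phi$ as a nilpotent matrix of size $N_i$. Let $\cI_\lambda$ be the pull-back to $M(\lambda)$ of the external product of the intersection complexes of the nilpotent orbit closures of types $\lambda_i$, normalized to begin in degree zero. By \cite{Lu}, this is the Satake sheaf of the irreducible representations $V_{\lambda_i}$ of $GL_n$. The group $\Gamma=\Pic^0(C)[n]$ acts on $H^*(M(\lambda),\cI_\lambda)$ through tensor product.

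Throughout the paper we assume one of the following:
\[
\text{(H1)}\quad g=1\text{ and }R=0;\qquad\qquad\text{(H2)}\quad \ell>2g-2+r .
\]
Case (H1) allows every configuration of singularities on an elliptic curve. In this case $\cI_\lambda$ is the intersection complex of $M(\lambda)$, and $M(\lambda)$ is nonsingular if all $\lambda_i=(1^{N_i})$; see Lemma \ref{genusone}. When $R$ is reduced, (H2) asks for more than $n(2g-2)+(n-1)r$ additional singularities of type $(1)$.

In genus one these spaces are the integrable systems of Hurtubise and Markman \cite{HM}. Charbonneau and Hurtubise \cite{CH} identified stable pairs with monopoles on $S^1\times C$ with Dirac singularities; the heights record the positions of the singularities on the circle. Frenkel and Ng\^o \cite{FN} introduced cohomology with Satake coefficients in their geometrization of the trace formula.

For ordinary Higgs bundles, Hausel and Thaddeus \cite{HT} showed that the $SL_n$ and $PGL_n$ Hitchin fibrations have dual general fibers, and conjectured that the two spaces have the same stringy Hodge numbers. This was proved by Groechenig, Wyss and Ziegler \cite{GWZ}, and again by Maulik and Shen \cite{MS} by means of an endoscopic decomposition. For the parabolic case, see \cite{SWW}.

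In the multiplicative setting, Elliott and Pestun \cite{EP} conjectured a Langlands duality, and Gallego \cite{Ga} proved the duality of the general fibers. His partner for $SL_n$ is given by $PGL_n$-bundles with an $SL_n$-valued field, that is, by the quotient by $\Gamma$. Wang \cite{Wa} developed geometric endoscopy for the multiplicative fibrations of all reductive groups inside the anisotropic locus, with transfer given by restriction of representations. These results concern proper open subsets of the base. They leave open whether the cohomology of the entire moduli spaces satisfies mirror symmetry. We answer this question for $SL_n$.

Identify $\Gamma$ with $H_1(C,\Z/n)$. A character $\kappa$ of $\Gamma$ of order $m$ defines a connected \'etale cover $\pi:C'\to C$ with group $G=\Gamma/\ker\kappa$, and a faithful character $\chi$ of $G$. Put $n'=n/m$ and $L'=\pi^*L$. Choose any second line bundle $\e'$ on $C$ and heights $t'$ such that $(\deg\e',t')$ is generic.

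Let $\mu=(\mu_y)$ be a collection of partitions with at most $n'$ parts, indexed by the points $y$ above the $x_i$, with $\sum_{y\mapsto x_i}|\mu_y|=N_i$. Let $M'(\mu)$ be the moduli space of stable pairs $(E',\phi')$ of rank $n'$ on $(C',L')$ with $\det\pi_*E'\cong\e'$, with $\det\pi_*\phi'=s$, and with type at most $\mu_y$ at $y$. Here the points above $x_i$ have height $t'_i$. For each $i$, write the standard representation of $GL_n$ as a sum of blocks of size $n'$ indexed by $\pi^{-1}(x_i)$. This defines multiplicity spaces $W_\mu$:
\[
\bigotimes_iV_{\lambda_i}=\bigoplus_\mu W_\mu\otimes\bigotimes_yV_{\mu_y}.
\]
We let $\sigma\in G$ act on $\bigoplus W_\mu$ by the permutation of the blocks, multiplied by $\sgn(\sigma)^{n'\ell}$, where $\sgn(\sigma)$ is the sign of translation by $\sigma$ on $G$. For a partition put $b(\rho)=\sum_j(j-1)\rho_j$, and extend $b$ additively to collections. Set
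\[
c=\tfrac12\,\ell n(n-n'),\qquad F(\mu)=c-b(\lambda)+b(\mu).
\]
Cohomology has coefficients in $\Lambda=\mathbb Q(e^{2\pi i/n})$.

\begin{tm}\label{main}{\rm({\bf Endoscopic decomposition})}
Assume {\rm(H1)} or {\rm(H2)}. For every $\kappa$ and $j$ there is an isomorphism of mixed Hodge structures
\[
H^j(M(\lambda),\cI_\lambda)_\kappa\cong\Big(\chi^d\otimes\bigoplus_\mu W_\mu\otimes H^{j-2F(\mu)}(M'(\mu),\cI_\mu)^\Gamma(-F(\mu))\Big)^G .
\]
In particular, $H^*(M(\lambda),\cI_\lambda)$ is independent of the generic heights, and depends on $\e$ only through $\gcd(n,d)$.
\end{tm}

Suppose that $X=M^{\e',t'}(\lambda)$ is nonsingular, and fix a point $o\in C$. At a point of the fixed locus $X^\gamma$, the isomorphism $E\otimes\gamma\cong E$ defines an element of $PGL(E_o)$. Its lifts to $SL(E_o)$ form a torsor under the $n$-th roots of unity. This gives a $\Gamma$-equivariant rank one local system $\cL_\gamma$ on $X^\gamma$. It is the local system induced by the lifting gerbe $\alpha$ of \cite{HT}, and the twisted orbifold cohomology is
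\[
H^j_{\rm orb}([X/\Gamma],\alpha^d)=\bigoplus_{\gamma\in\Gamma}H^{j-2\age(\gamma)}(X^\gamma,\cL_\gamma^{\otimes d})^\Gamma(-\age(\gamma)).
\]
The age is read separately on each component of $X^\gamma$.

\begin{tm}\label{mirror}{\rm({\bf Topological mirror symmetry})}
Assume {\rm(H1)}, and that all $\lambda_i=(1^{N_i})$. There is an isomorphism of graded mixed Hodge structures
\[
H^*(M^{\e,t}(\lambda))\cong H^*_{\rm orb}\big([M^{\e',t'}(\lambda)/\Gamma],\alpha^d\big),
\]
which takes the isotypic parts for $\Gamma$ to the twisted sectors.
\end{tm}

\begin{tm}\label{euler}{\rm({\bf Euler characteristic})}
Assume {\rm(H1)} and $\gcd(n,N_1,\dots,N_k)=1$. With $\sigma_1(n)$ the sum of the divisors of $n$, we have
\[
\sum_j(-1)^j\dim IH^j(M(\lambda))=\sigma_1(n)\prod_i\dim V_{\lambda_i}.
\]
\end{tm}

The plan of the proof is that of \cite{MS}: compare two pure complexes over an open subset of the base, and show that neither has a support outside it. To exclude supports we play Ng\^o's inequality \cite{Ngo} against a Severi inequality for reducible and non-reduced spectral curves. This method is due to Chaudouard and Laumon \cite{CL}, and to de Cataldo \cite{dC} for fixed determinant; a parabolic version appears in \cite{MS2}. When every $\lambda_i$ has one row, $t=t'=0$ and the degrees are prime to $n$, our spaces are slices of twisted Higgs moduli spaces, and Theorem \ref{main} is essentially a restriction of the decomposition in \cite{MS}. The general case needs the following steps.
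\begin{enumerate}
\item We let the singularities split and move. This places $M(\lambda)$ in a nonsingular moduli space of cyclic chains of bundles, on which $\cI_\lambda$ extends to a Springer sheaf.
\item We prove that the space of complete chains is smooth over the space of positions of the singularities, and is a weak abelian fibration where the positions are distinct.
\item The two inequalities force every support to be a Severi locus of the expected dimension. Such a locus is invariant under translation of spectral curves, so its general member is transverse to the zero section.
\item Over the transverse integral curves, stability and the Springer sheaves play no role. There we compare the two sides directly, keeping track of the action of $G$.
\end{enumerate}
Each section begins with a summary of its contents.

\section{Preliminaries}\label{prelim}

In \S\ref{s-ngo} and \S\ref{s-spec} we state the results on supports and on spectral curves that we use. In \S\ref{s-prym} we describe the components of Prym torsors, and in \S\ref{s-spr} we recall Springer sheaves.

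Complexes are taken in the derived category of mixed Hodge modules \cite{Sa} with coefficients in $\Lambda$. We write $\langle b\rangle$ for $[-2b](-b)$, and $\eu$ for Euler characteristics. A pure complex is a direct sum of shifted simple intersection complexes, whose supports we call its \emph{supports}. If all of them meet an open set, the complex is determined by its restriction to that set.

\subsection{Weak abelian fibrations}\label{s-ngo}

Let $f:X\to S$ be a projective morphism of nonsingular varieties, of pure relative dimension $p$, with $S$ irreducible. Let $P\to S$ be a smooth commutative group scheme with connected fibers of dimension $p$, acting on $X$ over $S$. These data form a \emph{weak abelian fibration} if the stabilizers are affine and the Tate module of $P$ is polarizable. The latter means that it carries an alternating pairing whose kernel at each point is the Tate module of the affine part. For an irreducible $Z\subseteq S$, let $\delta_Z$ be the dimension of the affine part of $P_z$ at a general $z\in Z$.

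\begin{fact}\label{ngo}{\rm({\bf Ng\^o} \cite[\S\S7.2, 7.4]{Ngo}; over $\mathbb C$, see also \cite{dCRS})}
Let a finite abelian group act on $X$ over $S$, commuting with $P$, and let $\kappa$ be a character. If $Z$ is a support of $(Rf_*\Lambda)_\kappa$, then
\begin{equation}\label{supp-ineq}
\codim Z\le\delta_Z .
\end{equation}
If equality holds, then:
\begin{enumerate}
\item on some Zariski open set $U$ meeting $Z$, the sheaf $(R^{2p}f_*\Lambda)_\kappa$ has a direct summand which is a nonzero local system on $U\cap Z$;
\item at a general $z\in Z$, cap product makes the stalk of the sum of the summands with support $Z$ a free module over $\bigwedge^\bullet H_1(P_z^{\rm ab})$, generated in degree $2p$.
\end{enumerate}
\end{fact}

\subsection{Spectral curves}\label{s-spec}

Put $\omega=\ell-2g+2>0$ and $A=\bigoplus_{i=1}^nH^0(C,L^i)$. A point $a\in A$ defines a spectral curve $X_a$ in the total space of $L$. Its arithmetic genus $p_a$ satisfies
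\begin{equation}\label{dims}
p_a=1+n^2(g-1)+\omega\binom n2,\qquad \dim A=p_a-1+n\omega,\qquad p_a+\dim A=n^2\ell+1 .
\end{equation}
Let $J\to A$ be the group scheme of line bundles of degree zero on every component of $X_a$.

\begin{fact}\label{severi}
Write $X_a=\sum_{j=1}^vm_jX_j$, where the $X_j$ are distinct integral curves of degrees $n_j$ over $C$, with normalizations $\w X_j$.
\begin{enumerate}
\item {\rm(\cite[Theorem 3.3.1 and its proof]{dC})} The Weil pairing on the Tate module of $J$ is induced, at $a$, by the polarization $\sum m_j\Theta_j$ of $J_a^{\rm ab}=\prod_j\Pic^0(\w X_j)$.
\item {\rm(\cite[\S9]{CL}, \cite[Corollary 5.4.4]{dC})} If $a$ is a general point of an irreducible closed $Z\subseteq A$, then
\begin{equation}\label{sev-ineq}
\codim Z\ge\delta_Z+(v-1)+\omega\Big(n-\sum_jn_j\Big).
\end{equation}
\end{enumerate}
\end{fact}

In the references, (2) reads $p_a-\delta_Z\ge\dim Z+\sum_j(1-n_j\omega)$. This is the same inequality, by (\ref{dims}).

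\subsection{Components of Prym torsors}\label{s-prym}

Let $f:Y\to C$ be a finite map from a nonsingular connected curve. For $\eta\in\Pic(C)$, let $T_f(\eta)$ be the set of connected components of $\Nm_f^{-1}(\eta)\subseteq\Pic(Y)$. If $\deg f$ divides $n$, then $\xi\in\Gamma$ acts on this set by tensoring with $f^*\xi^{\,n/\deg f}$. Let $\kappa,\pi,G,\chi$ be as in \S\ref{intro}.

\begin{lm}\label{prym}
Assume that $\deg f=n$.
\begin{enumerate}
\item The group $\Gamma$ acts transitively on $T_f(\eta)$. The character $\kappa$ occurs in $\Lambda^{T_f(\eta)}$ if and only if $f=\pi f'$ for some $f':Y\to C'$.
\item In that case $\Nm_{f'}$ identifies the $\kappa$-lines of $\Lambda^{T_f(\eta)}$ and $\Lambda^{T_\pi(\eta)}$.
\item The group $G$ acts on the $\kappa$-line of $\Lambda^{T_\pi(\eta)}$ by $\chi^{\deg\eta}$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $\Pic^0=H_1(-,\mathbb R)/H_1(-,\Z)$. Norm and pull-back are induced by $f_*$ and by the transfer, whose composite is multiplication by $\deg f$. Hence $T_f(\eta)$ is a torsor under $H_1(C,\Z)/f_*H_1(Y,\Z)$, and $\xi=z/n$ acts as the class of $z$. A character $\kappa$ kills $f_*H_1(Y,\Z)$ exactly when $f$ lifts to $C'$. This proves (1).

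In the same way, $T_\pi(\eta)$ is a torsor under $\Gamma/\ker\kappa=G$. The map $\Nm_{f'}$ is $\Gamma$-equivariant, which gives (2).

A path from $y$ to $\sigma y$ projects to a loop with class $\sigma\in G$. Thus tensoring with $\cO(\sigma y-y)$ translates $T_\pi(\eta)$ by $\sigma$. It follows that the deck transformation $\sigma$ translates it by $\sigma^{\deg\eta}$, and (3) follows.
\end{proof}

\subsection{Springer sheaves}\label{s-spr}

We recall the following from \cite{La1,BM}. Let $\Coh^N$ be the stack of torsion sheaves of length $N$ on a curve $C$. It is smooth of dimension zero. The stack $\w{\Coh}{}^N$ of complete flags of such sheaves is smooth over $C^N$. The map $\w{\Coh}{}^N\to\Coh^N$ is projective and small, and it is an $S_N$-cover over the sheaves with reduced support divisor. So $S_N$ acts on the direct image $\Spr$ of $\Lambda$. For a partition $\rho$ of $N$, with Specht module $[\rho]$, put $\Spr_\rho=\Hom_{S_N}([\rho],\Spr)$. On the sheaves supported at a given point we have
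\begin{equation}\label{springer}
\Spr_\rho\cong\cI_\rho\langle b(\rho)\rangle .
\end{equation}
The stalk of $\Spr$ at a sheaf of type $\tau$ lies in even degrees. As an ungraded representation, it is the permutation module $\mathrm{Ind}_{S_\tau}^{S_N}\Lambda$. These complexes descend to the rigidification by scalars, so we may pull them back to coarse moduli spaces.

\begin{lm}\label{branch}
Let $\rho$ have at most $n$ parts. On the torsion sheaves on $C'$ which are supported on $\pi^{-1}(x)$ and locally generated by $n'$ elements, we have
\[
\Spr_\rho\cong\bigoplus_\mu\Hom_{\prod_yGL_{n'}}\Big(\bigotimes_yV_{\mu_y},V_\rho\Big)\otimes\cI_\mu\langle b(\mu)\rangle .
\]
This is $G$-equivariant when $G$ acts on the multiplicity spaces by permuting the blocks.
\end{lm}

\begin{proof}
The space of flags splits according to the word $u:\{1,\dots,N\}\to\pi^{-1}(x)$ that lists the supports of the graded pieces. Apply (\ref{springer}) at each $y$. We get $\Spr\cong\bigoplus_\mu U_\mu\otimes\cI_\mu\langle b(\mu)\rangle$, where
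\[
U_\mu=\bigoplus_u\bigotimes_y[\mu_y]_{u^{-1}(y)}
\]
and $[\mu_y]_I$ is the Specht module of the symmetric group of the set $I$. The terms in which some $\mu_y$ has more than $n'$ parts vanish on our locus. Schur--Weyl duality gives $(\bigoplus_y\Lambda^{n'})^{\otimes N}=\bigoplus_\mu U_\mu\otimes\bigotimes_yV_{\mu_y}$. In both formulas $S_N$ permutes the positions of the word and $G$ relabels its letters. Now apply $\Hom_{S_N}([\rho],-)$.
\end{proof}

\section{The $GL_n$ moduli space of chains}\label{chains}

In \S\ref{s-def} we let the singularities move. In \S\ref{s-smooth} we prove smoothness, and in \S\ref{s-fib} we bound the dimensions of the fibers. In this section $n=1$ is allowed. Conditions (\ref{generic}), (H1) and (H2) pass from $(C,L,n)$ to $(C',L',n')$, with the same $N_i$, so the results apply on $C'$ as well.

\subsection{Chains and their Hitchin map}\label{s-def}

Number the indices so that $t_1\ge\dots\ge t_k$. A \emph{chain} is a sequence of injective maps of rank $n$ bundles
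\[
E_0\subset E_1\subset\dots\subset E_k\xrightarrow{\ \phi\ }E_0\otimes L,
\]
where $\deg E_0=d$ and $T_i=E_i/E_{i-1}$ has length $N_i$. Let $D_i$ be the support divisor of $T_i$. We regard the $E_i$ as lattices in their common generic fiber. Under (H1) the last map is an isomorphism. A $\phi$-invariant subspace of the generic fiber cuts out a subchain $F_\bullet$, and we set
\[
\deg_tF_\bullet=\deg F_0+\sum_it_i(\deg F_i-\deg F_{i-1})=\sum_{i=0}^kw_i\deg F_i .
\]
The $w_i$ are nonnegative and sum to one. By (\ref{generic}), semistable chains are stable, and a small change of $t$ does not affect stability. So we may take the $w_i$ positive and rational.

A chain is a twisted representation of a cyclic quiver. All terms of a subrepresentation have the same rank, because the arrows are injective. Our stability is therefore the usual slope stability for quiver bundles. In particular, stable chains are simple, and there is no nonzero map from a stable chain to one of smaller slope.

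By Schmitt \cite{Sch}, semistable twisted quiver bundles have a quasi-projective coarse moduli space, and the map given by the traces along oriented cycles is projective. In our case this map is the characteristic polynomial of $\phi$, and the chains form the preimage of $A^\times=\{a_n\ne0\}$. Denote this preimage by $\bM$. Put
\[
B=\Big\{(a,D_1,\dots,D_k)\in A^\times\times\prod C^{(N_i)}\ :\ \sum D_i\le\dv a_n\Big\}.
\]
This variety is finite and surjective over $A^\times$, and does not depend on the ordering of the heights. The natural map $\bM\to B$ is projective.

Under (H2) put $Y=\prod C^{(N_i)}$. Under (H1) let $Y\subset\prod C^{(N_i)}$ be defined by $\cO(\sum D_i)\cong L^n$. Let $\cT\subseteq\prod\Coh^{N_i}$ be the preimage of $Y$. It is smooth, of dimension $0$ under (H2) and $-1$ under (H1).

A \emph{complete chain} is obtained by replacing the $i$-th step with $N_i$ steps of length one, all of height $t_i$. Condition (\ref{generic}) is unchanged. We write $\w\bM,\w B,\w Y,\w\cT$ for the corresponding spaces, so that $\w\bM\to\bM$ is the base change of $\w\cT\to\cT$. The variety $\w Y$ is either $C^r$ or a fiber of the sum map of an elliptic curve. In both cases $\w B$ is open in a vector bundle over $\w Y$, so it is nonsingular and irreducible. Let $\w B^\circ$ be the dense open subset where the points $y_1,\dots,y_r$ are distinct.

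\subsection{Smoothness}\label{s-smooth}

\begin{pr}\label{smooth}
The stack of stable chains is smooth over $\cT$. The variety $\bM$ is nonsingular of pure dimension $n^2\ell+1$. So is $\w\bM$, and $\w\bM\to\w Y$ is smooth.
\end{pr}

\begin{proof}
A chain consists of $k$ exact sequences $0\to E_{i-1}\to E_i\to T_i\to0$, of $k-1$ identifications between their terms, and of the map $\phi$. The stack of such sequences is smooth over $\Coh^{N_i}$. The infinitesimal automorphisms of a sequence that are trivial on $T_i$ form the sheaf $\Hom(E_i,E_{i-1})$. Hence deformations with prescribed $T_i$ are governed by the complex of sheaves, in degrees $0$ and $1$,
\begin{gather*}
\cK:\ \bigoplus_{i=1}^k\Hom(E_i,E_{i-1})\longrightarrow\bigoplus_{i=1}^{k-1}\End(E_i)\oplus\Hom(E_k,E_0\otimes L),\\
(\beta_i)\longmapsto(\beta_1-\beta_2,\ \dots,\ \beta_{k-1}-\beta_k,\ \phi\beta_k-\beta_1\phi).
\end{gather*}
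Obstructions lie in $\mathbb H^2(\cK)$. By Serre duality, its dual is the space of maps $\theta:E_0\otimes L\to E_k\otimes K_C$ which commute with $\phi$, and for which $\phi\theta$ sends each $E_i$ into $E_i\otimes K_C$.

Assume (H2), and put $D=\sum D_i$. We have $E_i\subseteq E_0(D_1+\dots+D_i)$ and $E_k\subseteq E_i(D_{i+1}+\dots+D_k)$. So $\theta$ is a morphism of chains $E_\bullet\to E_\bullet\otimes K_C\otimes L^{-1}(D)$. The twisting line bundle has degree $2g-2-\ell+r<0$. Therefore $\theta=0$, and there are no obstructions.

Assume (H1). Then $\phi\theta$ is an endomorphism of a stable chain, hence a scalar. Thus $\mathbb H^2(\cK)=H^1(\cO_C)$, and the map to it from $H^1(\Hom(E_k,E_0\otimes L))=H^1(\End E_k)$ is the trace. Given a lift of $(T_i)$ in $\cT$ along a small extension, choose a lift of $E_0\subset\dots\subset E_k$. The obstruction to lifting the isomorphism $\phi$ is the difference between the deformations $E_k$ and $E_0\otimes L$. Its trace is the difference between their determinants. This vanishes, because $\det E_k=(\det E_0)(\sum D_i)$ and $\cO(\sum D_i)\cong L^n$ on $\cT$.

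This proves smoothness over $\cT$. Riemann--Roch gives $-\eu(\cK)=nr+n(n\ell-r)=n^2\ell$. Under (H1), the contributions of $\mathbb H^2(\cK)$ and of $\dim\cT$ cancel. So the stack has dimension $n^2\ell$ in both cases, and it is a $\mathbb G_m$-gerbe over $\bM$. The same argument applies to complete chains, and $\w\cT\to\w Y$ is smooth.
\end{proof}

\subsection{The dimension of the fibers}\label{s-fib}

\begin{pr}\label{fibers}
The fibers of $\w\bM\to\w B$ over $\w B^\circ$ have dimension at most $p_a$.
\end{pr}

\begin{proof}
We adapt the count of Laumon \cite{La2}. Fix distinct points $y_j$. A complete chain is then a pair $(E_0,\phi)$ together with lines $l_j\subseteq\ker\phi(y_j)$. Under (H1), $\det\phi$ has simple zeros and the lines are determined by $\phi$; in this case put $q=0$. Under (H2) put $q=r$. In both cases $q\le\omega$.

Let $\mathcal X$ be the stack of all $(E,\phi,l_1,\dots,l_q)$ with $\phi(y_j)l_j=0$, without stability or injectivity conditions. It suffices to show that the fibers of $\mathcal X\to A$ have dimension at most $p_a-1$. Scaling $\phi$ to zero and using semicontinuity of fiber dimension, we reduce to the fiber over $0$.

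For nilpotent $\phi$, consider the flag of subbundles $K_i=\ker\phi^i$, and put $r_i=\rk K_i/K_{i-1}$. Let $i_j$ be the least index with $l_j\subseteq K_{i_j}|_{y_j}$. We stratify by the numbers $r_i$ and $i_j$. Let $\mathfrak p\subseteq\End E$ be the stabilizer of the flag, and $\mathfrak n$ its nilradical. Let $\mathfrak p'\subseteq\mathfrak p$ consist of the sections preserving the lines, and $\mathfrak n'\subseteq\mathfrak n$ of those killing them. Their colengths are $\sum_j(\rk K_{i_j}-1)$ and $\sum_j\rk K_{i_j-1}$.

Deformations of the object with its flag, within the stratum, are governed by the complex $[-,\phi]:\mathfrak p'\to\mathfrak n'\otimes L$. At the generic point of $C$, the centralizer of $\phi$ lies in $\mathfrak p$ and has dimension $\sum r_i^2=\rk\mathfrak p-\rk\mathfrak n$. So the map is generically surjective, and $\mathbb H^2=0$. Since $\deg\mathfrak p=\deg\mathfrak n$, the stratum has dimension at most
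\[
\eu(\mathfrak n'\otimes L)-\eu(\mathfrak p')=n^2(g-1)+\omega\Big(\binom n2-\sum_i\binom{r_i}2\Big)+\sum_{j=1}^q(r_{i_j}-1).
\]
We have $r_{i_j}-1\le\sum_i\binom{r_i}2$ and $q\le\omega$. By (\ref{dims}), the displayed number is at most $p_a-1$.
\end{proof}

\section{The support theorem for fixed determinant}\label{support}

In \S\ref{s-waf} we fix the determinant and obtain a weak abelian fibration. In \S\ref{s-trans} we study translations of spectral curves. The support theorem is proved in \S\ref{s-supp}.

We fix $\pi:C'\to C$, and mark with a prime the objects of \S\ref{chains} for $(C',L',n')$, degree $\deg\e'$ and heights $t'$. Taking $\pi=\mathrm{id}$ and $(\e',t')=(\e,t)$ gives the unprimed statements.

\subsection{The action of the Prym group scheme}\label{s-waf}

Let $M'\subseteq\bM'$ be defined by $\det\pi_*E_0\cong\e'$, with Hitchin map $h':M'\to B'$. Define $\w h':\w M'\to\w B'$ in the same way.

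Tensoring with $\xi\in\Pic^0(C)$ multiplies $\det\pi_*E_0$ by $\xi^n$. Hence $M'\times\Pic^0(C)\to\bM'$ is a finite \'etale cover over $B'$. So $M'$ is nonsingular of codimension $g$, and each fiber of $h'$ has codimension $g$ in the corresponding fiber of $\bM'$.

The smoothness statements of Proposition \ref{smooth} persist. Indeed, the determinant of an infinitesimal lift can be corrected by an infinitesimally trivial $\xi$. Such a $\xi$ is trivial on an affine open set containing the supports of the $\pi_*T_i$, so the correction does not change the $T_i$.

The norm $J'\to\Pic^0(C)\times A'$ is smooth, since its composite with pull-back is multiplication by $n$. Let $P'$ be the identity component of its kernel. It has relative dimension $p'=p'_a-g$.

\begin{lm}\label{waf}
Over $\w B'^\circ$, the map $\w h'$ and the group scheme $P'$ form a weak abelian fibration. The fibers of $P'$ and $J'$ have the same affine parts.
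\end{lm}

\begin{proof}
This follows \cite[\S4]{dC} and \cite{MS}. By Proposition \ref{smooth} and (\ref{dims}), $\w M'$ has pure dimension $\dim\w B'+p'$. By Proposition \ref{fibers}, the fibers over $\w B'^\circ$ have pure dimension $p'$.

The terms of a chain are modules on the spectral curve, so we may tensor them with $\mathcal N\in J'_a$. This preserves the degrees of all subchains, hence stability. It multiplies $\det\pi_*E_0$ by $\Nm\mathcal N$; see \cite[\S3]{HP}. Thus $P'$ acts.

The pull-back of $E_0$ to a normalized component $\w X_j$, modulo torsion, is a nonzero bundle of rank at most $n$. If $\mathcal N$ fixes the chain, taking determinants shows that $\mathcal N|_{\w X_j}$ is killed by $n!$. So the stabilizer has finite image in $J_a'^{\,\rm ab}$, and is affine.

The affine part of $J'_a$ is connected and maps trivially to $\Pic^0(C)$. It is therefore the affine part of $P'_a$, and $P_a'^{\,\rm ab}$ is an abelian subvariety of $J_a'^{\,\rm ab}$. A polarization restricts to a polarization, so Fact \ref{severi}(1) gives polarizability.
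\end{proof}

\subsection{Translations}\label{s-trans}

Taking the characteristic polynomial of $\pi_*\phi'$ defines a $G$-invariant map $\nu:A'\to A$. It is finite, because it is homogeneous and $\nu^{-1}(0)=\{0\}$. Together with $D'_i\mapsto\pi_*D'_i$, it gives a finite map $\nu:B'\to B$.

Let $A^\hs\subseteq A$ be the open set where $X_a$ is integral and $a_n$ has only simple zeros. Its preimages in the other bases also carry the superscript $\hs$. The vector space $H^0(C',L')$ acts on $A'$ by translating spectral curves in the total space of $L'$.

\begin{lm}\label{translate}
If $a'\in A'$ has integral spectral curve, then a general translate of $a'$ lies in $A'^\hs$.
\end{lm}

\begin{proof}
Let $f:\w X\to C'$ be the normalized spectral curve, with tautological section $\tau\in H^0(f^*L')$. Translate by $z\in H^0(L')$, and let $a\in A$ be the image of the result. Then $\dv a_n=(\pi f)_*\dv(\tau+f^*z)$.

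Both hypotheses give $\ell\ge2g$. So $\pi_*L'$, which is a sum of line bundles of degree $\ell$, is globally generated. This means that $L'$ has no base points and separates the points in each fiber of $\pi$.

By Bertini, for general $z$ the divisor of $\tau+f^*z$ is reduced, and it avoids the finitely many points above the singularities of $X_{a'}$. Two of its points cannot have the same image in $C'$, for $\tau$ would agree at them and they would lie above a singular point. The pairs of points of $\w X$ with the same image in $C$ and different images in $C'$ form a set of dimension at most one. Each such pair imposes two independent conditions on $z$, so a general $z$ avoids them all. Hence $\dv a_n$ is reduced.

Every component of $X_a$ meets the zero section, because $\ell>0$. So $X_a$ is reduced. It is irreducible, being the image of $X_{a'}$.
\end{proof}

\subsection{The supports}\label{s-supp}

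Let $\cS'_\lambda$ be the pull-back to $M'$ of the external product of the $\Spr_{\lambda_i}$.

\begin{tm}\label{socle}{\rm({\bf Support theorem})}
The complex $Rh'_*\cS'_\lambda$ is pure, and each of its supports meets $B'^\hs$.
\end{tm}

\begin{proof}
This complex is a direct summand of the push-forward of $R\w h'_*\Lambda$ under the finite map $\w B'\to B'$. So it is pure, and it suffices to treat a support $Z$ of $R\w h'_*\Lambda$.

\emph{Step 1: $Z$ dominates $\w Y'$.} Otherwise, near a general point of $Z$, some local coordinate $u$ of $\w Y'$ vanishes on $Z$. Since $\w M'\to\w Y'$ is smooth and $\w h'$ is proper, $R\w h'_*\Lambda$ has no vanishing cycles for $u$. But a summand supported in $\{u=0\}$ is equal to its own vanishing cycles, a contradiction. In particular, $Z$ meets $\w B'^\circ$.

\emph{Step 2: the two inequalities.} Let $Z_A\subseteq A'$ be the closure of the image of $Z$. It has the same codimension as $Z$. By Lemma \ref{waf} it has the same invariant $\delta$, and (\ref{supp-ineq}) applies. Combining this with (\ref{sev-ineq}) on $C'$ gives
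\[
\delta_Z\ \ge\ \codim Z_A\ \ge\ \delta_Z+(v-1)+m\omega\Big(n'-\sum_jn_j\Big).
\]
Both extra terms are nonnegative, so both vanish. Thus the general spectral curve in $Z_A$ is integral, and $\codim Z_A=\delta_Z$.

\emph{Step 3: translation.} Let $Z^+$ be the closure of the union of the translates of $Z_A$. Translation does not change the isomorphism class of a spectral curve, so $\delta_{Z^+}=\delta_Z$. By (\ref{sev-ineq}), $\codim Z^+\ge\delta_Z=\codim Z_A$. Hence $Z^+=Z_A$. By Lemma \ref{translate}, $Z_A$ meets the open set $A'^\hs$.
\end{proof}

\section{Endoscopy over the whole base}\label{endoscopy}

In \S\ref{s-top} we compute the top direct images over $B^\hs$. In \S\ref{s-iso} we deduce an isomorphism of complexes on all of $B$.

\subsection{The top direct images}\label{s-top}

The open set $B^\hs$ is \'etale over $A^\hs$. Above it, stability is automatic, and a chain is determined by $(E_0,\phi)$ and the $D_i$. So $h$ is the pull-back of the usual Hitchin map with fixed determinant. It is a weak abelian fibration of relative dimension $p=p_a-g$, as in Lemma \ref{waf}. By (\ref{sev-ineq}), equality holds in (\ref{supp-ineq}) for every support. The same remarks apply to $h'$ over $B'^\hs$. Note that $p-p'=c$.

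Let $Z_\kappa=\nu(B'^\hs)$, an irreducible closed subset of $B^\hs$. For $a\in A^\hs$, let $f:\w X_a\to C$ be the normalized spectral curve. If $\nu(a')=a$, then $X_{a'}\to X_a$ is birational, so $a'$ gives a lift of $f$ to $C'$. Conversely, a lift maps $\w X_a$ birationally onto a spectral curve over $C'$. The divisors $D_i$ lift uniquely. It follows that $Z_\kappa$ is the locus where $f$ lifts, and that $B'^\hs\to Z_\kappa$ is a topological $G$-cover.

\begin{lm}\label{top}
On $B'^\hs$ we have $(R^{2p'}h'_*\Lambda)^\Gamma=\Lambda(-p')$. On $B^\hs$, the sheaf $(R^{2p}h_*\Lambda)_\kappa$ is a rank one local system on $Z_\kappa$, extended by zero, and $G$-equivariantly
\[
\nu^*(R^{2p}h_*\Lambda)_\kappa\cong\chi^{d+c}\otimes\Lambda(-p).
\]
\end{lm}

\begin{proof}
The fiber of $h$ above $a$ consists of the rank one torsion free sheaves on $X_a$ whose push-forward has determinant $\e$. Line bundles are dense in the compactified Jacobian \cite{AIK}. They are dense in this fiber too, because $\Pic^0(C)$ permutes the fibers of the determinant transitively.

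On line bundles, the determinant condition says that the norm equals $\eta=\e\otimes L^{n(n-1)/2}$. Pull-back to $\w X_a$ is surjective with connected kernel and commutes with norms. So the irreducible components of the fiber form the set $T_f(\eta)$, and its top cohomology is $\Lambda^{T_f(\eta)}(-p)$. The same description holds for $h'$, with a different $\eta$. Lemma \ref{prym}(1) gives the first assertion. It also shows that the $\kappa$-part has rank one on $Z_\kappa$ and vanishes elsewhere.

Over $B'^\hs$, pull a line bundle back to $X_{a'}$ and take its norm to $C'$. This is a $G$-equivariant morphism from the family of line bundles to the fixed variety $\Nm_\pi^{-1}(\eta)$. By Lemma \ref{prym}(2), it trivializes $\nu^*(R^{2p}h_*\Lambda)_\kappa$. By Lemma \ref{prym}(3), $G$ acts through $\chi^{\deg\eta}$. Finally, $\deg\eta-(d+c)=m\ell\binom{n'}2$ is divisible by $m$.
\end{proof}

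\subsection{The isomorphism}\label{s-iso}

\begin{tm}\label{sheaf}{\rm({\bf Endoscopic decomposition on the base})}
On $B$ there is an isomorphism
\[
(Rh_*\cS_\lambda)_\kappa\cong\Big(\chi^{d+c}\otimes\nu_*(Rh'_*\cS'_\lambda)^\Gamma\Big)^G\langle c\rangle .
\]
\end{tm}

\begin{proof}
Both sides are pure. By Theorem \ref{socle} and the finiteness of $\nu$, all their supports meet $B^\hs$. So we may work over $B^\hs$.

There $\w B\to B$ is a Galois cover with group $\prod S_{N_i}$, and $\cS_\lambda$ is pulled back from the local system on $B^\hs$ attached to $\bigotimes[\lambda_i]$. The cover $\w B'^\hs\to B'^\hs$ is its base change by $\nu$. So $\cS'_\lambda$ is pulled back, $G$-equivariantly, from the same local system. By the projection formula we may replace both Springer sheaves by $\Lambda$.

A rank one local system on an irreducible variety has no nonzero summand with smaller support. By Fact \ref{ngo}(1) and Lemma \ref{top}, the only support of $(Rh_*\Lambda)_\kappa$ is $Z_\kappa$, and the only support of $(Rh'_*\Lambda)^\Gamma$ is $B'^\hs$. It remains to compare variations of Hodge structure on a dense $G$-stable open subset of $B'^\hs$.

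We may assume that $X_{a'}$ is nonsingular there. It is then the normalization of $X_{\nu(a')}$, so $P'_{a'}$ is the abelian part of $P_{\nu(a')}$. Cap product is a morphism of mixed Hodge structures. The stalks in question are pure, so it factors through the homology of this abelian part. Fact \ref{ngo}(2) and Lemma \ref{top} now give $G$-equivariant isomorphisms
\begin{align*}
\nu^*(R^{2p-i}h_*\Lambda)_\kappa&\cong\chi^{d+c}\otimes\textstyle\bigwedge^iH_1(P')(-p),\\
(R^{2p'-i}h'_*\Lambda)^\Gamma&\cong\textstyle\bigwedge^iH_1(P')(-p').
\end{align*}
Since $p-p'=c$, descent along the $G$-cover $\nu$ finishes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

In \S\ref{p-main} we fix the singularities again and prove Theorem \ref{main}. In \S\ref{p-mirror} we identify the right-hand side with a twisted sector. The Euler characteristic is computed in \S\ref{p-euler}.

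\subsection{Proof of Theorem \ref{main}}\label{p-main}

Let $B_0\subset B$ be defined by $a_n=(-1)^ns$ and $D_i=N_ix_i$. Put $M_0=h^{-1}(B_0)$ and $M'_0=(\nu h')^{-1}(B_0)$. The points $x_i$ are distinct and avoid $R$. So a chain in $M_0$ is determined by $(E_0,\phi)$, and $T_i$ is the cokernel of $\phi$ at $x_i$. The two notions of stability agree. Thus $M_0$ is the space of stable pairs with no condition on the types, and likewise for $M'_0$.

By (\ref{springer}), $\cS_\lambda$ restricts on $M_0$ to $\cI_\lambda\langle b(\lambda)\rangle$, which is supported on $M(\lambda)$. By Lemma \ref{branch}, $\cS'_\lambda$ restricts on $M'_0$ to $\bigoplus_\mu W_\mu\otimes\cI_\mu\langle b(\mu)\rangle$, with $G$ acting by block permutations and no sign.

The determinant of the regular representation of $G$ is $\sgn=\chi^{m(m-1)/2}$. Since $c=\ell n'^2m(m-1)/2$, we get $\chi^c=\sgn^{n'\ell}$. This is the sign included in the action on the $W_\mu$ in \S\ref{intro}. Now restrict Theorem \ref{sheaf} to $B_0$, apply proper base change and take cohomology. This gives the stated isomorphism.

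For fixed $(\e',t')$, the right-hand side involves $(\e,t)$ only through $\chi^d$. If $q$ is prime to $n$, replacing $d$ by $qd$ has the same effect as replacing $\kappa$ by $\kappa^q$. Summing over $\kappa$ proves the last assertion. \qed

\begin{lm}\label{genusone}
Under {\rm(H1)}, the complexes $\cI_\lambda$ and $\cI_\mu$ are the intersection complexes of $M(\lambda)$ and $M'(\mu)$. When nonempty, these spaces have pure dimensions $(n-1)r-2b(\lambda)$ and $(n'-1)r-2b(\mu)$. They are nonsingular if all the partitions are columns.
\end{lm}

\begin{proof}
By \S\ref{s-waf}, the stack of chains in $M$ is smooth over $\cT$, of relative dimension $n^2\ell=nr$. So the substack where each $T_i$ is supported at $x_i$, with type at most $\lambda_i$, is smooth over the product of the quotient stacks of the orbit closures. That product has dimension $-r-2b(\lambda)$.

On this substack $\det\phi/s$ is an invertible function. Scaling $\phi$ preserves the $T_i$ and acts on this function with weight $n$. So its level set is again smooth over the product. Passing to the level set lowers the dimension by one, and passing to the coarse space raises it by one. The assertions for $M(\lambda)$ follow. The proof for $M'(\mu)$ is the same, with $\det\pi_*\phi'/s$.
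\end{proof}

\subsection{Proof of Theorem \ref{mirror}}\label{p-mirror}

Write $\pi_*\cO_{C'}=\bigoplus_{j=0}^{m-1}\gamma^j$, where $\gamma$ is the eigensheaf for $\chi$. The assignment $\kappa\mapsto\gamma$ is a bijection from the characters of $\Gamma$ to $\Gamma$.

We first describe the fixed loci, following \cite{NR}. This paragraph applies to all types. If $(E',\phi')$ is stable, then $\pi^*\pi_*E'=\bigoplus_\sigma\sigma^*E'$ is semistable. So $\pi_*E'$ is semistable, hence stable by (\ref{generic}), and it is fixed by $\gamma$. Conversely, a stable pair fixed by $\gamma$ is simple. Its isomorphism $u:E\otimes\gamma\to E$ can therefore be normalized by $u^m=1$ in exactly $m$ ways. Each choice makes $E$ a $\pi_*\cO_{C'}$-module, so it writes the pair as the push-forward of a stable pair. Hence $\pi_*$ is a topological $G$-cover of the fixed locus.

Now let all $\lambda_i$ be columns, and put $X=M^{\e',t'}(\lambda)$. The space $W_\mu$ is a line if all the $\mu_y=(1^{k_y})$ are columns, and is zero otherwise. For these $\mu$ we obtain a $\Gamma$-equivariant $G$-cover $X'=\coprod_\mu M'(\mu)\to X^\gamma$. Three points remain.

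\emph{Signs.} Let $\sigma\in G$ have order $q$ and fix $\mu$. On the product of the highest weight vectors of the exterior powers, the block permutation moves the $r$ basis vectors in $r/q$ cycles of length $q$. So it acts on $W_\mu$ by $(-1)^{(q-1)r/q}$. This equals $\sgn(\sigma)^{n'\ell}$, because $r=mn'\ell$. The two signs cancel, and the lines $W_\mu$ have bases permuted by $G$.

\emph{The local system.} Choose a vector in $\gamma_o$, viewed as a function on $\pi^{-1}(o)$, such that the product of its values is one. At every point of $X'$, multiplication by this function is an element of $SL((\pi_*E')_o)$ lifting the class of $u$. A deck transformation $\sigma$ multiplies this lift by $\chi(\sigma)^{\pm1}$, with a sign that depends only on conventions. So $\cL_\gamma$ is, $\Gamma$-equivariantly, the local system attached to the cover $X'\to X^\gamma$ and to $\chi^{\pm1}$. Replacing $\gamma$ by $\gamma^{-1}$ in the bijection if necessary, we may take the sign to be positive.

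\emph{The age.} By the proofs of Proposition \ref{smooth} and Lemma \ref{genusone}, the tangent space of $X$ at $\pi_*E'$ is the virtual representation $-\eu(\cK)-\sum_i\End(T_i)$ of $\langle\gamma\rangle$, up to trivial representations. Both terms split according to $\End(\pi_*E')=\bigoplus_\sigma\pi_*\Hom(E',\sigma^*E')$, and $\gamma$ acts on the $\sigma$-summand by $\chi(\sigma)^{\pm1}$. By Riemann--Roch, for $\sigma\ne1$ this eigenvalue has multiplicity
\[
n'r-\sum_yk_yk_{\sigma y}.
\]
The multiplicity is the same for $\sigma$ and $\sigma^{-1}$. So the age is half the codimension of the fixed component. By Lemma \ref{genusone}, it equals $F(\mu)$.

The right-hand side of Theorem \ref{main} is therefore the $\gamma$-sector of the twisted orbifold cohomology. Summing over $\kappa$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{euler}}\label{p-euler}

Put $\Delta=\prod\dim V_{\lambda_i}$ and take $(\e',t')=(\e,t)$. We argue by induction on $n$. For $n=1$ the moduli space is a point, and the formula holds. Write $\tr(\gamma)$ for the alternating trace of $\gamma$ on $IH^*(M(\lambda))$.

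\emph{The endoscopic spaces.} The curve $C'$ has genus one, and the kernel of $\Nm_\pi$ is $G$. Attach to $\mu$ the class of $\cO(\sum|\mu_y|\,y)\otimes L'^{-n'}$ in this kernel, and call $\mu$ \emph{admissible} if it is trivial. If $\mu$ is not admissible, then $M'(\mu)$ is empty. If it is, then there are $m$ choices for $\det E'$ and $m$ choices for $\det\phi'$. So $M'(\mu)$ is a disjoint union of $m^2$ spaces of the kind in the theorem, of rank $n'$ on $C'$. They inherit genericity and the gcd condition.

Applying $\sigma\in G$ only to the points above $x_i$ changes the class of $\mu$ by $\sigma^{N_i}$, and preserves $\dim W_\mu\prod_y\dim V_{\mu_y}$. By the gcd condition, these operations permute the $m$ classes transitively. Hence
\begin{equation}\label{adm}
\sum_{\mu\text{ admissible}}\dim W_\mu\prod_y\dim V_{\mu_y}=\Delta/m .
\end{equation}

\emph{Traces.} Let $\gamma$ have order $m>1$. At a fixed point, it acts on the flags of each $T_i$ through the connected group $\mathrm{Aut}(T_i)$. So it acts trivially on the stalks of $\cS_\lambda$. By the description of the stalks in \S\ref{s-spr}, the stalk of $\cS'_\lambda$ at $E'$ and that of $\cS_\lambda$ at $\pi_*E'$ have the same Euler characteristic. The Lefschetz formula for automorphisms of finite order, the $G$-cover $M'_0\to M_0^\gamma$, induction and (\ref{adm}) give
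\begin{equation}\label{trace}
\tr(\gamma)=\eu(M_0^\gamma,\cS_\lambda)=\frac1m\eu(M'_0,\cS'_\lambda)=\frac1m\cdot m^2\sigma_1(n')\cdot\frac\Delta m=\sigma_1(n/m)\,\Delta .
\end{equation}

\emph{A character of order $n$.} Let $\kappa$ have order $n$, so that $n'=1$. For admissible $\mu$, the set $M'(\mu)$ consists of $n^2$ points forming $n$ orbits under $\Gamma$. The group $G$ acts freely on the set of all $\mu$, since the order of a stabilizer divides $n$ and every $N_i$. By Theorem \ref{main} and (\ref{adm}), the $\kappa$-part lies in even degree and has dimension $\Delta/n$. Since $|\Gamma|=n^2$, we get
\begin{equation}\label{fourier}
\sum_{\gamma\in\Gamma}\kappa(\gamma)^{-1}\tr(\gamma)=n\Delta .
\end{equation}

The group $(\mathbb Q/\Z)^2$ has $\sigma_1(q)$ subgroups of order $q$, and so does each of its quotients by a finite subgroup. Thus $\sigma_1(n/\ord\gamma)$ is the number of subgroups $H\subset\Gamma$ of order $n$ containing $\gamma$. Exactly one subgroup of order $n$ is killed by $\kappa$. Therefore
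\[
\sum_{\gamma\in\Gamma}\kappa(\gamma)^{-1}\sigma_1(n/\ord\gamma)=\sum_H\sum_{\gamma\in H}\kappa(\gamma)^{-1}=n .
\]
Multiply this by $\Delta$ and subtract it from (\ref{fourier}). By (\ref{trace}), all terms with $\gamma\ne1$ cancel. We are left with $\tr(1)=\sigma_1(n)\Delta$. \qed

\begin{rmk}{\rm({\bf Prime rank})}
Under (H1), if $\kappa$ has order $n$, then $2F(\mu)=\dim M(\lambda)$ for all $\mu$. So for $n$ prime, the part of $IH^*(M(\lambda))$ on which $\Gamma$ acts nontrivially lies in the middle degree and is of Tate type. Under the hypothesis of Theorem \ref{euler}, its dimension is $(n^2-1)\Delta/n$.
\end{rmk}

\begin{rmk}{\rm({\bf Higher genus})}
For $g\ge2$, Theorem \ref{main} is false without some positivity assumption. Take $n=2$, $d=1$, $t=0$, $L=\cO(\sum x_i)$, $R=0$ and all $\lambda_i=(1,1)$. Then $M(\lambda)$ is two copies of the moduli space of stable bundles with determinant $\e$, and $\Gamma$ acts trivially on its cohomology \cite{HN}. For $\kappa\ne1$, however, the right-hand side of the theorem contains the odd cohomology of the Prym variety of $\pi$, which is nonzero. We do not know whether the bound in (H2) is optimal.
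\end{rmk}

\end{document}
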